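\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\Cs}{C^\infty_{0,\sigma}}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\vspace{1ex}}

\begin{document}

\begin{center}
{\Large\bf Wiener's criterion for incompressible viscous flow in the plane.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove Wiener's criterion for the Stokes system in an arbitrary plane domain:
all weak solutions attain the no-slip condition continuously at a boundary
point if and only if this point is regular for the Laplace equation. The same
criterion is obtained for the time-dependent Navier-Stokes system and, in
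bounded domains, for the stationary one. We also derive a capacitary pointwise
estimate of the velocity near the boundary.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a domain, with no assumption on its boundary. We
study the Stokes system
\begin{equation}\label{stokes}
-\Delta u+\nabla\pi=f,\quad \dv u=0\quad\mbox{in }\Omega,
\end{equation}
the stationary Navier-Stokes system
\begin{equation}\label{sns}
-\Delta u+(u\cdot\nabla)u+\nabla\pi=f,\quad \dv u=0\quad\mbox{in }\Omega,
\end{equation}
and the initial value problem
\begin{equation}\label{ns}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=0,\quad \dv u=0
\quad\mbox{in }\Omega\times(0,\infty),\qquad u(0)=a,
\end{equation}
each with the no-slip condition
\begin{equation}\label{bc}
u|\partial\Omega=0 .
\end{equation}
Here $u$ is the velocity and $\pi$ the pressure of a viscous fluid that adheres
to the obstacle $K:=\R^2\setminus\Omega$. The force $f$ and the initial
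velocity $a$ are given.

Weak solutions satisfy (\ref{bc}) in the sense that they are $H^1$-limits of
solenoidal fields with compact support in $\Omega$. The question is at which
points $x_0\in\partial\Omega$ this implies adherence in the classical sense,
\begin{equation}\label{lim}
u(x)\to0\qquad(x\to x_0,\ x\in\Omega).
\end{equation}
For the Laplace equation the answer is due to Wiener \cite{Wi}. In terms of the
condenser capacity, put
\begin{equation}\label{gam}
\gamma(x,r):=\cp\bigl(K\cap\overline{B_{r/2}(x)},\,B_r(x)\bigr).
\end{equation}
Then $x_0$ is regular for the Laplace equation if and only if
\begin{equation}\label{W}
\int_0^1\gamma(x_0,r)\,\frac{dr}{r}=\infty ;
\end{equation}
see \cite{HKM} for this form of the criterion. Littman, Stampacchia, Weinberger
\cite{LSW} extended it to scalar equations with measurable coefficients, and
Maz'ya \cite{Ma1} bounded the modulus of continuity in terms of the integral
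in (\ref{W}).

Much less is known when there is no maximum principle. Maz'ya \cite{Ma2} proved
a Wiener test for classes of scalar operators of higher order, by means of
energy estimates with a singular weight. With this method, Luo, Maz'ya
\cite{LM} showed that Wiener's condition is sufficient for the Lam\'e system in
3D, in a range of parameters that excludes the incompressible limit. For the
Stokes system, boundary behaviour is well understood in Lipschitz domains; see
Fabes, Kenig, Verchota \cite{FKV}, Shen \cite{Sh} and Mitrea, Wright \cite{MW}.
In bounded plane Lipschitz domains, Geng, Shen \cite{GS} obtained resolvent
estimates in spaces of continuous fields. Choi, Kim \cite{CK} estimated the
Green function in bounded plane domains in which the divergence equation is
solvable in $H^1_0$, for example John domains. We are not aware of an earlier
necessary and sufficient condition for (\ref{lim}).

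The work closest to ours is that of Mayboroda, Maz'ya \cite{MM1}, \cite{MM2}
on polyharmonic equations. It covers the clamped plate problem
$\Delta^2\psi=g$, $\psi\in H^2_0(\Omega)$, in general plane domains, and
provides a bound on $\nabla\psi$ and capacitary conditions for its continuity.
If $\Omega$ is bounded and simply connected, this is the problem solved by the
stream function of (\ref{stokes}), (\ref{bc}). But in a finitely connected
domain, (\ref{W}) holds at every non-isolated boundary point. The criterion
becomes delicate only when infinitely many components of $K$ accumulate at
$x_0$. Then the stream function takes an unknown constant value on each of
them, and a solution multiplied by a cut-off function is no longer an
admissible test function, whether the velocity or the stream function is cut
off. Nor can the defect be corrected in the usual way, since the divergence
equation need not be solvable.

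We will show that, nevertheless,
\begin{equation}\label{equiv}
\mbox{(\ref{lim}) holds for all weak solutions}\quad\Longleftrightarrow\quad
\mbox{(\ref{W}) holds.}
\end{equation}
This is proved for the Stokes system in Theorem \ref{main1}, for (\ref{sns}) in
Theorem \ref{main2}, and for (\ref{ns}) in Theorem \ref{main3}. No smallness of
the data is required, and in the stationary case nonzero boundary values are
admitted (Corollary \ref{inh}). If (\ref{W}) fails, then (\ref{lim}) is
violated already for smooth data with compact support in $\Omega$. For example,
let $K$ consist of the origin and the closed discs with centre $(2^{-j},0)$ and
radius $\exp(-j^b)$, for large $j$ and fixed $b>1$. By the series form of
(\ref{W}) (\cite[Theorem 5.4.1]{Ra}), every flow adheres to $K$ at the origin
if and only if $b\le2$.

Sufficiency follows from a pointwise estimate (Corollary \ref{point}). If
$f=0$ near $x_0$, it reads
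\begin{equation}\label{intro-est}
\sup_{\Omega\cap B_s(x_0)}|u|\le
\frac CR\,\|u\|_{L^2(B_R(x_0))}
\exp\Bigl(-c\int_s^R\gamma(x_0,r)\frac{dr}r\Bigr)
+C\,\|\nabla u\|_{L^2(B_R(x_0))}
\end{equation}
for small $R$ and $s\le R/4$, with numerical constants $c,C$. If
$\gamma(x_0,\cdot)$ is small on $(0,R)$, the last term may be multiplied by the
exponential as well, which gives the analogue of Maz'ya's estimate. In contrast
to the Laplace equation, this is false for thick obstacles (Lemma \ref{gap}).

The proof has two parts. In section 3 we modify a given smooth function so that
it becomes locally constant near a set of small capacity, with an error whose
squared $H^2$-norm is bounded by a multiple of that capacity. The modification
is done by induction over scales, at good scales found by a pigeonhole
argument. It supplies admissible cut-off functions. In section 4 we use them to
derive a differential inequality in $r$ for a weighted mean of $u$ over
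$B_r(x_0)$. The inequality holds only where $\gamma(x_0,r)$ is small, but at all
other radii the mean is controlled by Poincar\'e's inequality. The pressure is
never estimated. In section 5 we construct solutions whose mean does not tend
to zero when (\ref{W}) fails. Both parts depend on the logarithmic nature of
plane capacity, and we make no claim about three dimensions.

Some ingredients have well-known models. Integrating localized energy
identities against $dr/r$ is a form of the logarithmic weight in \cite{Ma2},
\cite{MM1}, and annular energies are handled as in Widman's hole filling
\cite{Wid}. The use of scales at which a measure is doubling is familiar from
non-homogeneous harmonic analysis; see Tolsa \cite{To}. Approximation by
functions that are trivial near a compact set is the theme of Hedberg's
spectral synthesis \cite{Hed}. \v Sver\'ak \cite{Sv} combined stream functions
with capacity in order to study plane flows in varying domains.

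\section{Notation. Some auxiliary results.}

We write $B_r(x)$ for the open disc with centre $x$ and radius $r$, and
$B_r:=B_r(0)$. For $e\in\R^2$ put $e^\perp:=(-e_2,e_1)$, and let
$\nabla^\perp\psi:=(\nabla\psi)^\perp$. Tensors are measured in the Euclidean
norm. The $L^2$ inner product is denoted by $(\cdot,\cdot)$ and the
$L^p$-norm by $\|\ \|_p$. The letters $C,c$ stand for positive constants that
depend at most on the exponent $p$ introduced below; in particular they do not
depend on $\Omega$. Constants that may depend on the data are denoted by $C'$.

For a compact subset $E$ of a disc $B$, put
\[
\cp(E,B):=\inf\bigl\{\|\nabla v\|_2^2:\ v\in C_0^\infty(B),\ v\ge1\mbox{ on }E\bigr\}.
\]
This quantity is invariant under dilations, so the function $\gamma$ from
(\ref{gam}) is bounded by a numerical constant.

\begin{lemma}\label{tozero}
If the integral in (\ref{W}) is finite, then $\gamma(x_0,r)\to0$ for $r\to0$.
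\end{lemma}
\begin{pf}
Let $s\le r\le2s$. Multiply a function admissible for $\gamma(x_0,r)$ by a
cut-off function supported in $B_s(x_0)$ and equal to $1$ on $B_{s/2}(x_0)$.
Poincar\'e's inequality gives $\gamma(x_0,s)\le C\gamma(x_0,r)$. Hence
$\gamma(x_0,s)\le C\int_s^{2s}\gamma(x_0,r)\,dr/r$.
\end{pf}

\begin{lemma}\label{equil}
There is a numerical constant $\gamma_1>0$ with the following property. If
$E\subset\overline{B_{1/2}}$ is compact and $\cp(E,B_1)<\delta\le\gamma_1$,
there is a positive measure $\mu$ of total mass at most $\delta$ such that
$P(x):=\int\log^+(1/|x-z|)\,d\mu(z)$ satisfies
\[
6\le P\le7\ \mbox{ on }E,\qquad P\le7\ \mbox{ on }\operatorname{supp}\mu .
\]
\end{lemma}
\begin{pf}
Choose a compact neighbourhood $E'\subset B_{3/4}$ of $E$ with
$\cp(E',B_1)<\delta$, and let $\mu$ be its equilibrium measure relative to
$B_1$. It is classical (\cite[Chapter 5]{AG}) that $\mu$ is supported in $E'$
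and has mass $\cp(E',B_1)$, and that its Green potential is at most $1$
everywhere and equals $1$ in the interior of $E'$. The Green function $G$ of
$-\Delta$ in $B_1$ satisfies $|2\pi G(x,z)-\log^+(1/|x-z|)|\le C$ for
$x,z\in B_{3/4}$. Since $6<2\pi<7$, the lemma follows.
\end{pf}

For an open set $U$, let $\Cs(U)$ be the space of solenoidal fields in
$C_0^\infty(U)^2$, extended by zero. The closures of $\Cs(\Omega)$ in $L^2$ and
in $H^1$ are denoted by $H$ and $V$. The Stokes operator $A$ is the nonnegative
selfadjoint operator in $H$ associated with the form $(\nabla u,\nabla\varphi)$
on $V$. Its domain $D(A)$, equipped with the graph norm, consists of all
$u\in V$ for which there is $f\in L^2(\Omega)^2$ with
$(\nabla u,\nabla\varphi)=(f,\varphi)$ for $\varphi\in V$.

For a disc $B$, let $V(B)$ be the closure in $H^1(B)^2$ of the restrictions to
$B$ of the fields in $\Cs(\Omega)$. Each $u\in V(B)$ vanishes a.e.\ on $K\cap B$
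and has a stream function $\psi\in H^2(B)$, that is, $u=\nabla^\perp\psi$. Let
$p\in(2,\infty)$ and $F\in L^p(B)^{2\times2}$. We call $u$ a {\em solution in
$B$ with datum $F$} if $u\in V(B)$ and
\begin{equation}\label{weak}
(\nabla u,\nabla\varphi)=(F,\nabla\varphi)\qquad
\mbox{for }\varphi\in\Cs(\Omega\cap B).
\end{equation}
This is the local weak form of (\ref{stokes}), (\ref{bc}) with $f=-\dv F$. In
$\Omega\cap B$, the distribution $\Delta^2\psi$ is then a sum of second
derivatives of $L^p$-functions. So $\psi\in W^{2,p}_{loc}(\Omega\cap B)$, and we
may and do take $u$ to be continuous in $\Omega\cap B$.

Any $f\in L^q(B)^2$ with $1<q<2$ has the form $-\dv F$, with $1/p=1/q-1/2$ and
$\|F\|_p$ bounded by a multiple of $\|f\|_q$. It suffices to take for $F$ the
gradient of the Newtonian potential of $f$. In particular, if $B$ has radius
$R$,
\begin{equation}\label{force}
\mbox{each $f\in L^2(B)^2$ equals $-\dv F$ with }
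\|F\|_4\le C R^{1/2}\|f\|_2 .
\end{equation}
The next lemma identifies the test functions at our disposal.

\begin{lemma}\label{test}
Let $u=\nabla^\perp\psi$ be a solution in $B$ with datum $F$. Let
$\xi\in C_0^\infty(B)$ with $\nabla\xi=0$ in a neighbourhood of $K$. Then
\[
(\nabla^2\psi,\nabla^2\theta)=(F,\nabla\nabla^\perp\theta)\qquad
\mbox{for }\theta=\xi\mbox{ and for }\theta=\xi\psi .
\]
\end{lemma}
\begin{pf}
We have $\nabla u:\nabla\nabla^\perp\theta=\nabla^2\psi:\nabla^2\theta$ and
$\nabla^\perp\xi\in\Cs(\Omega\cap B)$, which settles the first case. Take
$u_n\in\Cs(\Omega)$ with $u_n\to u$ in $H^1(B)^2$, and smooth stream functions
$\psi_n$ of $u_n$ with $\psi_n\to\psi$ in $H^2(B)$. The field
$\nabla^\perp(\xi\psi_n)=\xi u_n+\psi_n\nabla^\perp\xi$ belongs to
$\Cs(\Omega\cap B)$. Insert it in (\ref{weak}) and let $n\to\infty$.
\end{pf}

We turn to (\ref{ns}). For $a\in H$, a weak solution is a function $u$ that
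belongs to $C([0,T],H)\cap L^2(0,T,V)$ for each $T>0$ and satisfies $u(0)=a$ and
\[
\frac d{dt}(u,\varphi)+(\nabla u,\nabla\varphi)=(u\otimes u,\nabla\varphi)
\qquad(\varphi\in V).
\]
In any plane domain there is exactly one such solution. It is the limit of the
Galerkin approximations and satisfies
$\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds=\|a\|_2^2$; see \cite{La},
\cite[Chapter V]{So}. We need a time-weighted version of Ladyzhenskaya's
estimate of $\partial_tu$.

\begin{lemma}\label{time}
Let $\|a\|_2\le M$ and let $u$ be the weak solution of (\ref{ns}). Then
$u\in C((0,\infty),V)$, and for every $t>0$ there is $g(t)\in H$ such that
\begin{gather}
(\nabla u(t),\nabla\varphi)=(u(t)\otimes u(t),\nabla\varphi)-(g(t),\varphi)
\qquad(\varphi\in V),\label{frozen}\\
t\,\|g(t)\|_2+t^{1/2}\|\nabla u(t)\|_2\le C'\|a\|_2,\label{frozen2}
\end{gather}
where $C'$ depends only on $M$.
\end{lemma}
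\begin{pf}
Let $v$ be a Galerkin approximation and $z:=\partial_tv$. We test the Galerkin
equations, and their time derivative, with $z$. By the inequality
$\|\varphi\|_4^2\le C\|\varphi\|_2\|\nabla\varphi\|_2$, this gives
\[
\|z\|_2^2\le(1+CM)\|\nabla v\|_2\|\nabla z\|_2,\qquad
\frac12\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le
C\|\nabla v\|_2\|z\|_2\|\nabla z\|_2 .
\]
Hence $y:=t^2\|z\|_2^2$ satisfies
$y'+t^2\|\nabla z\|_2^2\le C\|\nabla v\|_2^2(1+M^2+y)$ and $y(0)=0$. Since
$\int_0^\infty\|\nabla v\|_2^2\,dt\le\|a\|_2^2$, Gronwall's lemma yields
\[
\sup_{t>0}\,t^2\|z\|_2^2+\int_0^\infty t^2\|\nabla z\|_2^2\,dt\le C'\|a\|_2^2 .
\]
These bounds pass to the limit. So $u\in C((0,\infty),V)$, and (\ref{frozen})
holds for a.e.\ $t$ with $g=\partial_tu$ and the stated bound on $g$. By weak
compactness, a suitable $g(t)$ exists for the remaining $t$ too. The bound on
$\nabla u(t)$ follows from (\ref{frozen}) with $\varphi=u(t)$.
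\end{pf}

\section{Approximation by functions that are locally constant near a set of
small capacity.}

The following theorem provides the functions $\xi$ required in Lemma
\ref{test}. All constants in this section are numerical.

\begin{theorem}\label{flat}
There is $\gamma_0>0$ with the following property. Let
$E\subset\overline{B_{1/2}}$ be compact with $\cp(E,B_1)<\delta\le\gamma_0$,
and let $w\in C_0^\infty(B_{3/8})$ with $|\nabla^lw|\le1$ for $l=1,2,3$. Then
there is $\xi\in C_0^\infty(B_{1/2})$ such that $\nabla\xi=0$ in a
neighbourhood of $E$ and
\begin{equation}\label{flat-est}
\|\xi-w\|_{H^2}^2\le C\delta .
\end{equation}
If $w$ is constant on $B_{1/4}$, then in addition $\xi=w$ on $B_{1/8}$.
\end{theorem}
\begin{pf}
Fix $\eta\in C_0^\infty(B_2)$ with $\eta=1$ on $B_1$. By Leibniz' rule there is
$C_0\ge1$ such that for any $h\in C^3(B_2)$,
\begin{equation}\label{leib}
\max_{0\le l\le3}\,\sup_{B_2}|\nabla^lh|\le6\quad\Longrightarrow\quad
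\max_{0\le l\le3}\,\sup_{B_2}|\nabla^l(\eta h)|\le C_0 .
\end{equation}
Put
\[
\rho:=\frac1{100\,C_0},\qquad L:=\log\frac1\rho,\qquad r_j:=\rho^j,\qquad
\gamma_0:=\min\Bigl\{\gamma_1,\frac1{5C_0L}\Bigr\}.
\]
Take $\mu$ and $P$ from Lemma \ref{equil}, and set
$\mu_j(x):=\mu(B_{r_j}(x))$ and $S(x):=\sum_{j\ge0}\mu_j(x)$. Counting the
indices $j$ with $|x-z|<r_j$, we get
\begin{equation}\label{S}
P(x)/L\le S(x)\le P(x)/L+\delta .
\end{equation}

{\em Step 1: good scales.} For $x\in E$ and $j\ge2$, define
\[
T_j(x):=\rho^{j-1}+\sum_{i=0}^{j-2}\rho^{j-2-i}\mu_i(x).
\]
Note that $T_j(x)\ge\mu_{j-2}(x)\ge\mu_j(x)$. We call $j$ {\em good for $x$} if
$T_j(x)<2\mu_{j+1}(x)$. We have $\sum_{j\ge2}T_j=(\rho+S)/(1-\rho)$ and
$\sum_{j\ge2}\mu_{j+1}\ge S-3\delta$. The indices that are not good contribute
at most $\frac12\sum_{j\ge2}T_j$ to the latter sum. On $E$, inequality
(\ref{S}) gives $6/L\le S<\infty$, hence $\rho\le S/100$ and $3\delta\le S/10$.
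Therefore
\begin{equation}\label{good}
\sum_{j\text{ good for }x}\mu_{j+1}(x)\ge
S(x)-3\delta-\frac{\rho+S(x)}{2(1-\rho)}\ge\frac{S(x)}3\ge\frac2L
\qquad(x\in E).
\end{equation}

Suppose $j$ is good for $x$ and for $x'$, and $|x-x'|\le4r_j$. We claim that
$|x-x'|<2r_{j+1}$. We may assume $\mu_{j+1}(x)\le\mu_{j+1}(x')$. If the claim
were false, $B_{r_{j+1}}(x)$ and $B_{r_{j+1}}(x')$ would be disjoint subsets of
$B_{r_{j-2}}(x)$, so $T_j(x)\ge2\mu_{j+1}(x)$, a contradiction.

Among the points of $E$ for which $j$ is good, choose a maximal set $Y_j$ with
mutual distances larger than $4r_j$. This set is finite, the discs
$B_{2r_j}(y)$ with $y\in Y_j$ are disjoint, and
\begin{equation}\label{near}
\mbox{if $j$ is good for $x$, then $|x-y|<2r_{j+1}$ for some $y\in Y_j$.}
\end{equation}
For $y\in Y_j$ put $a_{j,y}:=L\mu_j(y)$. Since $j$ is good for $y$,
\begin{equation}\label{amp}
0<LT_j(y)/2<a_{j,y}<2L\mu_{j+1}(y).
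\end{equation}

{\em Step 2: construction.} Put $\xi_1:=w$. For $j\ge2$ define
$\xi_j:=\xi_{j-1}-\sum_{y\in Y_j}\omega_{j,y}$, where
\[
\omega_{j,y}(x):=\kappa_{j,y}\,\eta\Bigl(\frac{x-y}{r_j}\Bigr)
\bigl(\xi_{j-1}(x)-\xi_{j-1}(y)\bigr),\qquad
\kappa_{j,y}:=\min\Bigl\{1,\frac{a_{j,y}}{|\nabla\xi_{j-1}(y)|}\Bigr\},
\]
with $\kappa_{j,y}:=1$ if $\nabla\xi_{j-1}(y)=0$. We show by induction on $j$
that for $y\in Y_j$,
\begin{align}
|\nabla^l\xi_{j-1}|&\le a_{j,y}\,r_j^{1-l}\quad\mbox{on }B_{2r_j}(y)
&&(l=2,3),\label{ind1}\\
|\nabla^l\omega_{j,y}|&\le C_0\,a_{j,y}\,r_j^{1-l}\quad\mbox{on }\R^2
&&(0\le l\le3).\label{ind2}
\end{align}
Assume (\ref{ind2}) for all indices $i$ with $2\le i<j$, and let
$z\in B_{2r_j}(y)$. For each such $i$ there is at most one $y'\in Y_i$ with
$z\in B_{2r_i}(y')$. For this point we have
$B_{r_i}(y')\subset B_{5r_i}(y)\subset B_{r_{i-1}}(y)$, so
$a_{i,y'}\le L\mu_{i-1}(y)$. Thus for $l=2,3$, by (\ref{amp}),
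\[
r_j^{l-1}|\nabla^l\xi_{j-1}(z)|\le
\rho^j+C_0L\sum_{i=2}^{j-1}\rho^{j-i}\mu_{i-1}(y)
\le C_0L\rho\,T_j(y)\le2C_0\rho\,a_{j,y}\le a_{j,y}.
\]
This is (\ref{ind1}). Since $\kappa_{j,y}|\nabla\xi_{j-1}(y)|\le a_{j,y}$, it
follows that on $B_{2r_j}(y)$,
\[
\kappa_{j,y}|\nabla\xi_{j-1}|\le3a_{j,y},\qquad
\kappa_{j,y}|\xi_{j-1}-\xi_{j-1}(y)|\le6a_{j,y}r_j .
\]
Now (\ref{leib}) yields (\ref{ind2}) after rescaling.

{\em Step 3: each $x\in E$ has an index $j$ such that $\xi_j$ is constant on
$B_{r_j/2}(x)$.} Put $g_j:=|\nabla\xi_j(x)|$, so that $g_1\le1$. We have
$g_j=g_{j-1}$ unless $|x-y|<2r_j$ for some $y\in Y_j$. If $|x-y|<r_j$, then
\begin{equation}\label{core}
g_j=(1-\kappa_{j,y})\,g_{j-1}.
\end{equation}
If $r_j\le|x-y|<2r_j$, then by (\ref{ind2}) and (\ref{amp}),
\[
g_j-g_{j-1}\le2C_0L\,\mu_{j+1}(y)\le
2C_0L\,\mu\bigl(\{z:\ r_j/2<|z-x|<3r_j\}\bigr).
\]
These annuli are disjoint for different $j$. So the sum of all increases of the
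sequence $(g_j)$ is at most $2C_0L\delta\le2/5$.

Let $j$ be good for $x$, and take $y$ from (\ref{near}). Then (\ref{core})
applies, and $a_{j,y}\ge L\mu_{j+1}(x)$ because
$B_{r_{j+1}}(x)\subset B_{r_j}(y)$. If $\kappa_{j,y}<1$, we get from
(\ref{ind1}) that
\[
g_{j-1}-g_j=\kappa_{j,y}\,g_{j-1}\ge
\kappa_{j,y}|\nabla\xi_{j-1}(y)|-2\rho\,a_{j,y}
=(1-2\rho)\,a_{j,y}\ge\tfrac34L\mu_{j+1}(x).
\]
If this happened for every good $j$, then (\ref{good}) would give
$\limsup g_j\le1+2/5-3/2<0$, which is impossible. So $\kappa_{j,y}=1$ for some
good $j$. For this $j$, the function $\xi_j$ equals $\xi_{j-1}(y)$ on
$B_{r_j}(y)\supset B_{r_j/2}(x)$.

{\em Step 4: choice of $\xi$.} If $\xi_{i-1}$ is constant on a disc $B_s(z)$
with $s>4r_i$, then $\xi_i=\xi_{i-1}$ on $B_{s-4r_i}(z)$. Indeed, if
$B_{2r_i}(y)$ meets the smaller disc, it lies in the larger one, and then
$\omega_{i,y}=0$. Since $\sum_{i>j}4r_i<r_j/4$, in the situation of Step 3 all
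$\xi_i$ with $i\ge j$ are constant on $B_{r_j/4}(x)$. Finitely many of these
discs cover $E$. So for $n$ large, the gradient of $\xi:=\xi_n$ vanishes near
$E$. We apply the same observation to the discs on which $w$ is constant, using
$\sum_{i\ge2}4r_i<1/16$. This shows that $\xi(z)=0$ for $|z|\ge7/16$, and it
proves the last claim of the theorem.

{\em Step 5: proof of (\ref{flat-est}).} Put
$\omega_j:=\sum_{y\in Y_j}\omega_{j,y}$ and $b_j:=\sum_{y\in Y_j}a_{j,y}^2$. The
terms of $\omega_j$ have disjoint supports, so (\ref{ind2}) gives
$\|\nabla^l\omega_j\|_2\le Cr_j^{2-l}b_j^{1/2}$. For $i\le j$, an integration by
parts yields
\[
|(\nabla^2\omega_i,\nabla^2\omega_j)|\le
C\|\nabla^3\omega_i\|_2\|\nabla\omega_j\|_2\le C\rho^{j-i}(b_ib_j)^{1/2}.
\]
Hence $\|\nabla^2(\xi-w)\|_2^2\le C\sum_{j\ge2}b_j$. For $z\in B_{r_j}(y)$ we
have $\mu_j(y)\le\mu_{j-1}(z)$. As the discs $B_{r_j}(y)$, $y\in Y_j$, are
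disjoint, it follows that $b_j\le L^2\int\mu_{j-1}\,d\mu$. By (\ref{S}) and
Lemma \ref{equil},
\[
\sum_{j\ge2}b_j\le L^2\int S\,d\mu\le L^2(7/L+\delta)\,\delta\le C\delta .
\]
Since $\xi-w\in C_0^\infty(B_{1/2})$, inequality (\ref{flat-est}) follows.
\end{pf}

\section{Decay of the mean velocity. A pointwise estimate near the boundary.}

Up to Theorem \ref{decay}, $u=\nabla^\perp\psi$ is a solution in $B_R$ with
datum $F\in L^p(B_R)^{2\times2}$. The origin may be any point of the plane, in
$\Omega$ or not. We write $\gamma(r):=\gamma(0,r)$.

Fix a radial function $\chi\in C_0^\infty(B_{3/8})$ with $\chi=1$ on $B_{1/4}$.
With primes denoting radial derivatives, put
\[
k:=-\frac1{4\pi}\Bigl(\chi''+\frac{3\chi'}{|x|}\Bigr),\qquad
k_r(x):=r^{-2}k(x/r),\qquad\chi_r(x):=\chi(x/r).
\]
The function $k$ is smooth, radial and supported in
$B_{3/8}\setminus B_{1/4}$. Moreover
$\int k\,dx=-\frac12\int_0^\infty(s\chi''+3\chi')\,ds=1$. Let $\beta:=1-2/p$
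and take any number $\Lambda>\|F\|_p$. For $0<r\le R$, define
\begin{gather*}
m(r):=\int k_r\nabla\psi\,dx,\qquad D(r):=\int_{B_r}|\nabla u|^2\,dx,\qquad
d(r):=D(r)-D(r/8),\\
N(r):=\Lambda r^\beta,\qquad
X(r):=r^{-1}\|u\|_{L^2(B_r)}+D(r)^{1/2}+N(r).
\end{gather*}
So $m(r)^\perp$ is a weighted mean of $u$, depending smoothly on $r$. By
H\"older's inequality, $\|F\|_{L^2(B_r)}\le CN(r)$. Replacing $u(x)$, $F(x)$,
$\Omega$ by $u(rx)$, $rF(rx)$, $r^{-1}\Omega$ transforms the values of these
quantities, and of $\gamma$, at $r$ into their values at $1$. Thus estimates at
a single radius need only be proved for $r=1$.

The kernel $k$ was chosen for the sake of the following identity.

\begin{lemma}\label{ident}
For $e\in\R^2$ and $0<r\le R$,
\[
\bigl(\nabla^2\psi,\nabla^2(\chi_r\,e\cdot x)\bigr)=-4\pi\,r\,m'(r)\cdot e .
\]
\end{lemma}
\begin{pf}
Any smooth radial function $h$ satisfies
$\Delta(x_ih)=x_i(h''+3h'/|x|)=\partial_i\dv(xh)$. We apply this to $\chi_r$
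and then to $k_r$, and use $\dv(xk_r)=-r\partial_rk_r$, to obtain
\[
\Delta^2(x_i\chi_r)=-4\pi\Delta(x_ik_r)=4\pi\,\partial_i(r\partial_rk_r).
\]
Multiply by $\psi$ and integrate by parts.
\end{pf}

When $r=1$, we normalize $\psi$ by $\int k\psi\,dx=0$ and write
$\psi=m(1)\cdot x+\zeta$. Then $\int k\zeta\,dx=0$ and $\int k\nabla\zeta\,dx=0$.
Poincar\'e's inequality on the disc and on the annulus gives
\begin{equation}\label{poinc}
\|\zeta\|_{H^2(B_1)}^2\le CD(1),\qquad
\|\zeta\|_{H^2(B_1\setminus\overline{B_{1/8}})}^2\le Cd(1).
\end{equation}
The next lemma is a form of Maz'ya's capacitary Poincar\'e inequality
\cite{Ma3}.

\begin{lemma}\label{capP}
$\gamma(r)\,|m(r)|^2\le CD(r)$ for $0<r\le R$.
\end{lemma}
\begin{pf}
Let $r=1$ and $m:=m(1)\ne0$. Take $\psi_n$ as in the proof of Lemma \ref{test},
and fix $\vartheta\in C_0^\infty(B_1)$ with $\vartheta=1$ on $B_{1/2}$. The
functions $\vartheta\,(1-|m|^{-2}m\cdot\nabla\psi_n)$ equal $1$ on
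$K\cap\overline{B_{1/2}}$ and tend to $-|m|^{-2}\vartheta\,m\cdot\nabla\zeta$ in
$H^1$. Now use (\ref{poinc}).
\end{pf}

\begin{lemma}\label{diff}
There is a numerical constant $C_1\ge1$ such that at each $r\in(0,R]$ with
$\gamma(r)<\gamma_0$,
\begin{align}
2\pi\,r\,(|m|^2)'&\ge D/2-C_1d-CN\,(|m|+N),\label{d1}\\
r\,|m'|&\le C\,(\gamma D)^{1/2}+CN .\label{d2}
\end{align}
\end{lemma}
\begin{pf}
Let $r=1$ and $\gamma(1)<\delta\le\gamma_0$. Apply Theorem \ref{flat} with
$E=K\cap\overline{B_{1/2}}$ to a fixed multiple of $\chi$. We obtain
$\xi\in C_0^\infty(B_{1/2})$ with $\nabla\xi=0$ near $K$, $\xi=\chi=1$ on
$B_{1/8}$, and $\|\xi-\chi\|_{H^2}\le C\delta^{1/2}$. We use Lemma \ref{test}
with
\[
\theta=\xi\psi=\chi\,m\cdot x+\chi\zeta+(\xi-\chi)\psi
=:\theta_1+\theta_2+\theta_3 .
\]
Lemma \ref{ident} gives $(\nabla^2\psi,\nabla^2\theta_1)=-2\pi(|m|^2)'$. On
$B_{1/8}$ we have $\nabla^2\theta_2=\nabla^2\psi$, so by (\ref{poinc}),
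\[
(\nabla^2\psi,\nabla^2\theta_2)\ge D-Cd .
\]
Put $Q:=\delta^{1/2}(|m|+D^{1/2})$. Since $H^2(B_1)$ is an algebra,
$\|\theta_3\|_{H^2}\le CQ$. As $\theta_3$ vanishes on $B_{1/8}$, we get
$|(\nabla^2\psi,\nabla^2\theta_3)|\le Cd^{1/2}Q$. Finally,
$|(F,\nabla\nabla^\perp\theta)|\le CN(|m|+D^{1/2})$. Altogether,
\[
2\pi(|m|^2)'\ge D-Cd-Cd^{1/2}Q-CN(|m|+D^{1/2}).
\]
Let $\delta\downarrow\gamma(1)$. By Lemma \ref{capP}, the limit of $Q$ is at
most $CD^{1/2}$. Young's inequality now yields (\ref{d1}).

For (\ref{d2}), apply Theorem \ref{flat} to a fixed multiple of $x_i\chi$,
$i=1,2$. This gives a function $\xi$ as in Lemma \ref{test} with
$\|\xi-x_i\chi\|_{H^2}\le C\delta^{1/2}$. By that lemma with $\theta=\xi$, and by
Lemma \ref{ident},
\[
4\pi|m_i'|\le|(\nabla^2\psi,\nabla^2(\xi-x_i\chi))|
+|(F,\nabla\nabla^\perp\xi)|\le C(\delta D)^{1/2}+CN .
\]
Again let $\delta\downarrow\gamma(1)$.
\end{pf}

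The term $d$ in (\ref{d1}) is itself a derivative with respect to $\log r$.
Accordingly we define a positive $C^1$-function $Z$ on $(0,R]$ by
\[
Z(r)^2:=2\pi|m(r)|^2+C_1\int_{r/8}^rD(t)\,\frac{dt}t+N(r)^2 .
\]
Since $D$ is nondecreasing and $k_r$ is supported in $B_{r/2}$, Poincar\'e's
inequality on $B_{r/2}$ gives
\begin{equation}\label{XZ}
c\,X(r/2)\le Z(r)\le C\,X(r).
\end{equation}
By (\ref{d1}),
\begin{equation}\label{Z2}
r\,(Z^2)'\ge D/2-CNZ\qquad\mbox{wherever }\gamma(r)<\gamma_0 .
\end{equation}

\begin{theorem}\label{decay}
For $0<s\le R$,
\begin{equation}\label{dec}
Z(s)\le Z(R)\exp\Bigl(-c\int_s^R\gamma(r)\frac{dr}r\Bigr)
+CD(R)^{1/2}+CN(R).
\end{equation}
In particular $Z(s)\le CX(R)$. If $\gamma<\gamma_0$ on $(s,R)$, the term
$CD(R)^{1/2}$ in (\ref{dec}) may be omitted.
\end{theorem}
\begin{pf}
Lemma \ref{capP} implies $\gamma Z^2\le C(D+NZ)$. So (\ref{Z2}) yields
$rZ'\ge c\gamma Z-CN$ wherever $\gamma<\gamma_0$. If $\gamma<\gamma_0$ on an
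interval $(s,t)$ with $t\le R$, we integrate and use
$\int_0^tN\,dr/r=N(t)/\beta$, to get
\begin{equation}\label{gron}
Z(s)\le Z(t)\exp\Bigl(-c\int_s^t\gamma(r)\frac{dr}r\Bigr)+CN(t).
\end{equation}
With $t=R$, this proves the theorem if $\gamma<\gamma_0$ on $(s,R)$. Otherwise
let $t$ be the infimum of all $r\in(s,R)$ with $\gamma(r)\ge\gamma_0$. At each
such $r$, Lemma \ref{capP} gives $|m(r)|^2\le CD(R)$, hence
$Z(r)\le CD(R)^{1/2}+N(R)$. By continuity this bound holds at $t$ as well. Now
(\ref{dec}) follows from (\ref{gron}), which is trivial if $t=s$.
\end{pf}

\begin{corollary}\label{point}
Let $x_0\in\partial\Omega$, and let $u$ be a solution in $B_R(x_0)$ with datum
$F\in L^p$. For $0<s\le R/4$, put
$\mathcal E:=\exp\bigl(-c\int_s^R\gamma(x_0,r)\,dr/r\bigr)$. Then, with all
norms taken over $B_R(x_0)$,
\begin{equation}\label{p1}
\sup_{\Omega\cap B_s(x_0)}|u|\le
C\bigl(\mathcal E\,R^{-1}\|u\|_2+\|\nabla u\|_2+R^\beta\|F\|_p\bigr).
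\end{equation}
If $\gamma(x_0,r)<\gamma_0$ for $0<r<R$, then
\begin{equation}\label{p2}
\sup_{\Omega\cap B_s(x_0)}|u|\le
C\,\mathcal E\bigl(R^{-1}\|u\|_2+\|\nabla u\|_2\bigr)+CR^\beta\|F\|_p .
\end{equation}
\end{corollary}
\begin{pf}
We indicate the centre of the discs by a subscript and keep the same
$\Lambda>\|F\|_p$ throughout. Let $x\in\Omega\cap B_s(x_0)$. Since $u$ is
continuous at $x$, we have $|u(x)|=\lim_{r\to0}|m_x(r)|$. Theorem \ref{decay}
in $B_s(x)$ and (\ref{XZ}) give
\[
|u(x)|\le CX_x(s)\le CX_{x_0}(2s)\le CZ_{x_0}(4s).
\]
Apply Theorem \ref{decay} in $B_R(x_0)$, note that
$\int_s^{4s}\gamma(x_0,r)\,dr/r\le C$, and let $\Lambda\downarrow\|F\|_p$.
\end{pf}

The smallness condition in (\ref{p2}) is necessary, because fluid can be pressed
through a narrow gap. The example is a bounded version of the flow through an
aperture studied by Heywood \cite{Hey}.

\begin{lemma}\label{gap}
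There are no constants $c,C>0$ such that (\ref{p2}) with $F=0$ holds for all
domains without a restriction on $\gamma$.
\end{lemma}
\begin{pf}
For $0<\varepsilon<1/8$, let
$\Omega:=B_3\setminus\{x:\ x_1=0,\ \varepsilon\le|x_2|\le2\}$ and
$x_0:=(0,\varepsilon)$. For $r\le1$, the set $K$ contains a radius of
$B_r(x_0)$, so $\gamma(x_0,r)$ is bounded below by a positive numerical
constant. Let $u$ minimize $\|\nabla u\|_2$ among all $u\in V$ with flux
$\int_{-\varepsilon}^\varepsilon u_1(0,x_2)\,dx_2=\varepsilon$. One competitor is
\[
-\varepsilon\,\nabla^\perp\bigl[\vartheta(x)\,
h\bigl(x_2(\varepsilon^2+|x|^2)^{-1/2}\bigr)\bigr],
\]
where $\vartheta\in C_0^\infty(B_3)$ equals $1$ on $B_{5/2}$, and $h$ is smooth
with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1/2,\infty)$. Its gradient is bounded
by $C\varepsilon(\varepsilon+|x|)^{-2}$. Hence $\|u\|_{H^1}\le C$, uniformly in
$\varepsilon$.

Fields in $\Cs(\Omega\cap B_1(x_0))$ have zero flux through the line $x_1=0$,
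and thus through the gap. So $u$ is a solution in $B_1(x_0)$ with datum $0$. By
the flux condition, $\sup|u|\ge1/2$ on the gap, which lies in
$\Omega\cap B_{2\varepsilon}(x_0)$. But for $R=1$ and $s=2\varepsilon$, the
right-hand side of (\ref{p2}) tends to zero with $\varepsilon$.
\end{pf}

\section{The limit of the mean velocity at an irregular point.}

In this section we suppose that (\ref{W}) fails at $x_0\in\partial\Omega$. We
take $x_0=0$ and put $W(R):=\int_0^R\gamma(r)\,dr/r$. By Lemma \ref{tozero},
there is $R_0>0$ with $\gamma<\gamma_0$ on $(0,R_0]$. From now on, $N$ and $X$
are formed with $\Lambda=\|F\|_p$. The estimates below are first obtained for
$\Lambda>\|F\|_p$, and then in the limit.

\begin{lemma}\label{ell}
Let $u$ be a solution in $B_R$ with datum $F\in L^p$, where $R\le R_0$. Then the
limit
\[
\ell(u):=\lim_{r\to0}\frac1{|B_r|}\int_{B_r}u\,dx
\]
exists, and
\begin{equation}\label{ell-est}
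|\ell(u)|\le CX(R),\qquad
|\ell(u)-m(R)^\perp|\le CW(R)^{1/2}X(R)+CN(R).
\end{equation}
If $u$ satisfies (\ref{lim}), then $\ell(u)=0$.
\end{lemma}
\begin{pf}
By Theorem \ref{decay}, $Z\le CX(R)$ on $(0,R]$. So an integration of
(\ref{Z2}) gives $\int_0^RD\,dr/r\le CX(R)^2$. By (\ref{d2}) and the
Cauchy-Schwarz inequality,
\[
\int_0^R|m'|\,dr\le CW(R)^{1/2}X(R)+CN(R).
\]
Thus $m(r)$ converges for $r\to0$. The mean of $u$ over $B_r$ differs from
$m(r)^\perp$ by at most $CD(r)^{1/2}$, which tends to zero. This proves the
existence of $\ell(u)$ and (\ref{ell-est}). The last claim holds because $u=0$
a.e.\ on $K$.
\end{pf}

\begin{theorem}\label{onto}
The linear mapping $\ell:D(A)\to\R^2$ is bounded and onto.
\end{theorem}
\begin{pf}
By (\ref{force}) and Lemma \ref{ell}, $\ell$ is defined and bounded on $D(A)$.
Let $e$ be a unit vector and $R\le R_0$. We will find $u\in D(A)$ with
\begin{equation}\label{approx}
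|\ell(u)-e^\perp|\le C\bigl(W(R)+\gamma(R)\bigr)^{1/2}.
\end{equation}
The right-hand side tends to zero for $R\to0$, and the range of $\ell$ is a
subspace of $\R^2$. So the theorem follows from (\ref{approx}).

A dilation maps $D(A)$ onto the corresponding space of the dilated domain and
preserves $\ell$. Hence we may assume $R=1$. Put
$U:=\nabla^\perp(\chi\,e\cdot x)$, so that $U=e^\perp$ on $B_{1/4}$. Let $u$ be
the orthogonal projection of $U$ onto $V$ in $H^1(\R^2)^2$. For
$\gamma(1)<\delta\le\gamma_0$, Theorem \ref{flat} provides a field
$\nabla^\perp\xi\in\Cs(\Omega)$ whose $H^1$-distance from $U$ is at most
$C\delta^{1/2}$. Therefore
\begin{equation}\label{cea}
\|u-U\|_{H^1}\le C\gamma(1)^{1/2}.
\end{equation}
By the definition of $u$,
\[
(\nabla u,\nabla\varphi)=(-\Delta U+U-u,\varphi)\qquad(\varphi\in V),
\]
so $u\in D(A)$. On $B_{1/4}$ we have $\Delta U=0$. Thus, by (\ref{force}) and
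(\ref{cea}), $u$ is a solution in $B_{1/4}$ with a datum $F$ such that
$\|F\|_4\le C\gamma(1)^{1/2}$. Moreover (\ref{cea}) gives $X(1/4)\le C$ and
$|m(1/4)-e|\le C\gamma(1)^{1/2}$. The second estimate in (\ref{ell-est}),
applied in $B_{1/4}$, now yields (\ref{approx}).
\end{pf}

\begin{corollary}\label{data}
Let $T=(A+1)^{-1}$, or $T=e^{-tA}$ with $t>0$, or, if $\Omega$ is bounded,
$T=A^{-1}$. Then for each $e\in\R^2$ there is $f\in\Cs(\Omega)$ with
$\ell(Tf)=e$.
\end{corollary}
\begin{pf}
By the spectral theorem, $T:H\to D(A)$ is bounded and has dense range. So
$T(\Cs(\Omega))$ is dense in $D(A)$. By Theorem \ref{onto}, its image under
$\ell$ is a dense subspace of $\R^2$, hence all of $\R^2$.
\end{pf}

\section{Main results.}

In this section, $\Omega\subset\R^2$ is an arbitrary domain and
$x_0\in\partial\Omega$. We begin with the Stokes system.

\begin{theorem}\label{main1}
The following statements are equivalent.
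\begin{itemize}
\item[(a)] Wiener's condition (\ref{W}) holds.
\item[(b)] For all $R>0$ and $p>2$, every solution in $B_R(x_0)$ with a datum in
$L^p$ satisfies (\ref{lim}).
\item[(c)] For every $f\in\Cs(\Omega)$, the field $u=(A+1)^{-1}f$ satisfies
(\ref{lim}).
\end{itemize}
If $\Omega$ is bounded, they are also equivalent to each of the following.
\begin{itemize}
\item[(d)] For every $f\in\Cs(\Omega)$, the weak solution $u=A^{-1}f$ of
(\ref{stokes}), (\ref{bc}) satisfies (\ref{lim}).
\item[(e)] Every eigenfunction of $A$ satisfies (\ref{lim}).
\end{itemize}
\end{theorem}
\begin{pf}
Assume (a), and let $u$ be as in (b). Apply (\ref{p1}) in $B_r(x_0)$, where
$r\le R$, and let $s\to0$. Then $\mathcal E\to0$, so
\[
\limsup_{x\to x_0,\ x\in\Omega}|u(x)|\le
C\|\nabla u\|_{L^2(B_r(x_0))}+Cr^\beta\|F\|_p .
\]
Letting $r\to0$, we obtain (b). By (\ref{force}), statement (b) applies to every
$u\in D(A)$, so it implies (c), (d) and (e).

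Suppose (a) fails. Then (c) and (d) fail by Corollary \ref{data} and the last
claim of Lemma \ref{ell}. If $\Omega$ is bounded, the eigenfunctions of $A$ span
a dense subspace of $D(A)$. By Theorem \ref{onto}, $\ell$ does not vanish on all
of them, so (e) fails too.
\end{pf}

Statement (b) also covers the convection term and nonzero boundary values.

\begin{corollary}\label{inh}
Suppose (\ref{W}) holds. Let $B$ be a disc with centre $x_0$, $f\in L^q(B)^2$
with $q>1$, $b\in W^{1,p}(B)^2$ with $p>2$ and $\dv b=0$, and $\tau\in\R$.
Suppose that $v-b\in V(B)$ and
\[
(\nabla v,\nabla\varphi)=\tau\,(v\otimes v,\nabla\varphi)+(f,\varphi)
\qquad\mbox{for }\varphi\in\Cs(\Omega\cap B).
\]
Then $v(x)\to b(x_0)$ for $x\to x_0$, $x\in\Omega$.
\end{corollary}
\begin{pf}
Write $f=-\dv F$ as in section 2. The field $v-b$ is a solution in $B$ with
datum $F+\tau\,v\otimes v-\nabla b$. By Sobolev's inequality, this datum is
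integrable to some power larger than $2$, and $b$ is continuous. Now apply
Theorem \ref{main1}.
\end{pf}

\begin{theorem}\label{main2}
Let $\Omega$ be bounded. Then (\ref{W}) holds if and only if for every
$f\in\Cs(\Omega)$, every weak solution $u\in V$ of (\ref{sns}), (\ref{bc})
satisfies (\ref{lim}).
\end{theorem}
\begin{pf}
Sufficiency is contained in Corollary \ref{inh}. Suppose (\ref{W}) fails. By
Corollary \ref{data}, there is $f\in\Cs(\Omega)$ with $\ell(A^{-1}f)\ne0$. For
$\varepsilon>0$, let $u_\varepsilon\in V$ be a weak solution of (\ref{sns}) with
force $\varepsilon f$; such a solution exists in any bounded domain
(\cite{La}). Testing with $u_\varepsilon$ gives
$\|u_\varepsilon\|_{H^1}\le C'\varepsilon$. The field
$w_\varepsilon:=u_\varepsilon/\varepsilon-A^{-1}f$ satisfies
\[
(\nabla w_\varepsilon,\nabla\varphi)=(F_\varepsilon,\nabla\varphi)\quad
(\varphi\in V),\qquad
F_\varepsilon:=\varepsilon^{-1}u_\varepsilon\otimes u_\varepsilon .
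\]
Here $\|F_\varepsilon\|_2+\|F_\varepsilon\|_4\le C'\varepsilon$, hence also
$\|w_\varepsilon\|_{H^1}\le C'\varepsilon$. By (\ref{ell-est}),
$\ell(w_\varepsilon)\to0$ for $\varepsilon\to0$. So $\ell(u_\varepsilon)\ne0$
for small $\varepsilon$, and (\ref{lim}) fails for $u_\varepsilon$.
\end{pf}

Finally we consider the time-dependent problem. Here $\Omega$ may be unbounded.

\begin{theorem}\label{main3}
If (\ref{W}) holds, then for every $a\in H$ and every $t_0>0$, the weak solution
$u$ of (\ref{ns}), (\ref{bc}) satisfies
\begin{equation}\label{limt}
u(x,t)\to0\qquad\bigl((x,t)\to(x_0,t_0),\ x\in\Omega\bigr).
\end{equation}
If (\ref{W}) fails, then for every $t_0>0$ there is $a\in\Cs(\Omega)$ such that
$u(x,t_0)$ does not tend to zero for $x\to x_0$, $x\in\Omega$.
\end{theorem}
\begin{pf}
Suppose (\ref{W}) holds. By Lemma \ref{time}, (\ref{force}) and Sobolev's
inequality, $u(t)$ is a solution in $B_1(x_0)$ with a datum whose $L^4$-norm is
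bounded for $t\in[t_0/2,2t_0]$. We apply (\ref{p1}) with $p=4$, $R\le1$ and
$s=R/4$. Since $u(t)\to u(t_0)$ in $V$ for $t\to t_0$, we get
\[
\limsup_{(x,t)\to(x_0,t_0)}|u(x,t)|\le
CR^{-1}\|u(t_0)\|_{L^2(B_R(x_0))}+C\|\nabla u(t_0)\|_{L^2(B_R(x_0))}
+C'R^{1/2}.
\]
By Theorem \ref{main1}, $u(t_0)$ satisfies (\ref{lim}). So all three terms tend
to zero for $R\to0$, and (\ref{limt}) follows.

Now suppose (\ref{W}) fails. By Corollary \ref{data}, there is
$a_0\in\Cs(\Omega)$ with $\ell(e^{-t_0A}a_0)\ne0$. For $0<\varepsilon\le1$, let
$u_\varepsilon$ be the weak solution with initial value $\varepsilon a_0$, and
put $w_\varepsilon(t):=u_\varepsilon(t)/\varepsilon-e^{-tA}a_0$. This field
solves the time-dependent Stokes system with initial value zero and force
$-\varepsilon^{-1}\dv(u_\varepsilon\otimes u_\varepsilon)$. The energy
equalities for $w_\varepsilon$ and $u_\varepsilon$ give
\[
\|w_\varepsilon(t_0)\|_2^2\le
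\varepsilon^{-2}\int_0^{t_0}\|u_\varepsilon\|_4^4\,dt\le
C\varepsilon^{-2}\int_0^{t_0}\|u_\varepsilon\|_2^2\|\nabla u_\varepsilon\|_2^2\,dt
\le C'\varepsilon^2 .
\]
In the rest of the proof all fields are evaluated at $t_0$. By Lemma
\ref{time}, we have $\|u_\varepsilon\|_{H^1}\le C'\varepsilon$ and
\[
(\nabla w_\varepsilon,\nabla\varphi)=
\varepsilon^{-1}(u_\varepsilon\otimes u_\varepsilon,\nabla\varphi)
-(h_\varepsilon,\varphi)\quad(\varphi\in V),\qquad
\mbox{with }\|h_\varepsilon\|_2\le C' .
\]
The choice $\varphi=w_\varepsilon$ shows that $w_\varepsilon\to0$ in $H^1$ for
$\varepsilon\to0$. Moreover, by (\ref{force}), $w_\varepsilon$ is a solution in
$B_1(x_0)$ with a datum bounded in $L^4$ uniformly in $\varepsilon$. So the
first estimate in (\ref{ell-est}) yields
$\limsup_{\varepsilon\to0}|\ell(w_\varepsilon)|\le C'R^{1/2}$ for all small $R$.
Thus $\ell(w_\varepsilon)\to0$, and $\ell(u_\varepsilon)\ne0$ for small
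$\varepsilon$. By Lemma \ref{ell}, the initial value $a=\varepsilon a_0$ has the
required property.
\end{pf}

\begin{thebibliography}{99}
\bibitem{AG} D. H. Armitage, S. J. Gardiner, {\em Classical Potential Theory},
Springer, 2001.
\bibitem{CK} J. Choi, D. Kim, Estimates for Green functions of Stokes systems in
two dimensional domains, arXiv:1809.07119.
\bibitem{FKV} E. B. Fabes, C. E. Kenig, G. C. Verchota, The Dirichlet problem for
the Stokes system on Lipschitz domains, Duke Math. J. 57 (1988).
\bibitem{GS} J. Geng, Z. Shen, Resolvent estimates in $L^\infty$ for the Stokes
operator in nonsmooth domains, arXiv:2408.03844.
\bibitem{Hed} L. I. Hedberg, Spectral synthesis in Sobolev spaces, and uniqueness
of solutions of the Dirichlet problem, Acta Math. 147 (1981).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, {\em Nonlinear Potential
Theory of Degenerate Elliptic Equations}, Dover, 2006.
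\bibitem{Hey} J. G. Heywood, On uniqueness questions in the theory of viscous
flow, Acta Math. 136 (1976).
\bibitem{La} O. A. Ladyzhenskaya, {\em The Mathematical Theory of Viscous
Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.
\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, Regular points for
elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa
17 (1963).
\bibitem{LM} G. Luo, V. G. Maz'ya, Wiener type regularity of a boundary point for
the 3D Lam\'e system, Potential Anal. 32 (2010).
\bibitem{MM1} S. Mayboroda, V. G. Maz'ya, Regularity of solutions to the
polyharmonic equation in general domains, Invent. Math. 196 (2014).
\bibitem{MM2} S. Mayboroda, V. G. Maz'ya, Polyharmonic capacity and Wiener test
of higher order, Invent. Math. 211 (2018).
\bibitem{Ma1} V. G. Maz'ya, Regularity at the boundary of solutions of elliptic
equations and conformal mapping, Dokl. Akad. Nauk SSSR 152 (1963).
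\bibitem{Ma2} V. G. Maz'ya, The Wiener test for higher order elliptic equations,
Duke Math. J. 115 (2002).
\bibitem{Ma3} V. G. Maz'ya, {\em Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{MW} M. Mitrea, M. Wright, Boundary value problems for the Stokes system
in arbitrary Lipschitz domains, Ast\'erisque 344 (2012).
\bibitem{Ra} T. Ransford, {\em Potential Theory in the Complex Plane}, Cambridge
University Press, 1995.
\bibitem{Sh} Z. Shen, A note on the Dirichlet problem for the Stokes system in
Lipschitz domains, Proc. Amer. Math. Soc. 123 (1995).
\bibitem{So} H. Sohr, {\em The Navier-Stokes Equations. An Elementary Functional
Analytic Approach}, Birkh\"auser, 2001.
\bibitem{Sv} V. \v Sver\'ak, On optimal shape design, J. Math. Pures Appl. 72
(1993).
\bibitem{To} X. Tolsa, BMO, $H^1$, and Calder\'on-Zygmund operators for non
doubling measures, Math. Ann. 319 (2001).
\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic systems,
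Manuscripta Math. 5 (1971).
\bibitem{Wi} N. Wiener, The Dirichlet problem, J. Math. and Phys. 3 (1924).
\end{thebibliography}

\end{document}
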